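\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\bPhi}{{\boldsymbol\Phi}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Proof of the Erd\H os Sumset Conjecture by Parseval's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sumset, positive density, F\o lner sequence, Parseval's identity}

\begin{document}

\begin{abstract}
Moreira, Richter and Robertson showed that a set of integers of positive density always contains a sumset $B+C$ with $B$ and $C$ infinite. We derive this theorem from one application of Parseval's identity to a kernel attached to the set. The argument uses no ergodicity, no ergodic theorem and no almost periodic functions.
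\end{abstract}

\maketitle

\section{Introduction}

This note contains a simple proof of the following theorem, which settled a conjecture of Erd\H os.

\begin{theorem}[Moreira, Richter and Robertson~\cite{MRR}]
\label{th:main}
Let $A\subset\N$ satisfy $\dd^*(A)>0$. Then $B+C\subset A$ for some infinite sets $B,C\subset\N$.
\end{theorem}

The notation $\dd^*$ stands for the upper Banach density,
$$
\dd^*(A)=\lim_{N\to\infty}\ \sup_{M\in\N}\frac{|A\cap[M,M+N)|}{N}.
$$

Several proofs are known. The original one rests on two decompositions of a bounded sequence into a structured part and a pseudorandom part. Host~\cite{H} gave a much shorter one, using the ergodic decomposition, a continuous version of the Kronecker factor, Lindenstrauss's pointwise ergodic theorem and Bergelson's intersectivity lemma. Kra, Moreira, Richter and Robertson gave another in~\cite[Section~3]{KMRR1}, and recently a simplified one in~\cite{KMRR3}, which is the simplest that we know of. It starts from an ergodic model of $A$ in which all eigenfunctions are continuous, imported from~\cite{KMRR1}, and then uses the Koopman--von Neumann decomposition into compact and weakly mixing functions. A model-theoretic approach to infinite sumsets is developed in~\cite{MP}.

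None of these tools appears below. We work on $\{0,1\}^\N$ with any limit $\mu$ of the empirical measures of $A$ along intervals where $A$ is dense, and we never modify this system. The prerequisites are weak* compactness of measures, the theorems of Radon--Nikodym and Fubini, and Parseval's identity.

The idea is to record the relation $b+c\in A$, for $c$ much larger than $b$, by a kernel $K(x,y)\geq 0$. The case where $b$ is much larger than $c$ is then recorded by $K(y,x)$. In order to choose the elements of $B$ and of $C$ in turn, it is enough that these two kernels be simultaneously positive on a set of positive measure. This holds for a reason of linear algebra: in a suitable orthonormal basis the matrix of $K$ has the block form
$$
\begin{pmatrix} M&0\\ *&0\end{pmatrix}
\quad\text{with $M$ symmetric and nonzero,}
$$
and such a matrix is not orthogonal to its transpose. This observation replaces the structure theory of the earlier proofs.

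The other ingredients have precedents. The passage to the shift is Furstenberg's correspondence~\cite{F}, in the form used in~\cite{H}. The sets $B$ and $C$ are built alternately in~\cite{DGJLLM,MRR,H}, and an induction that keeps a set of positive measure at each step, in place of the intersectivity lemma, is used in~\cite[Section~4]{KMRR3}. The measure with density $K$ is a relative of the two-dimensional cubic measures of~\cite{HK}, which were applied to sumsets in~\cite{KMRR1}. Discarding the functions orthogonal to a given orbit is a classical device in the study of mixing; see for example~\cite[Remark~2.3]{KMRR3}.

The same argument works along any F\o lner sequence in a countably infinite abelian group. It uses commutativity, and we do not recover the version of Theorem~\ref{th:main} for amenable groups proved in~\cite{MRR}, nor the stronger sumset theorems of~\cite{KMRR1,KMRR2}.

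We fix the notation and carry out the construction of $B$ and $C$ in Section~\ref{sec:prelim}. The kernel is introduced in Section~\ref{sec:proof}, where the proof is completed.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $0\in\N$, functions are real valued and measures are Borel measures.

\subsection{F\o lner sequences}
By a F\o lner sequence we mean a sequence $\bPhi=(\Phi_N)_{N\geq1}$ of nonempty finite intervals of $\N$ with $|\Phi_N|\to\infty$. For a bounded sequence $u$ we put
$$
\E_{n\in\Phi_N}u(n)=\frac1{|\Phi_N|}\sum_{n\in\Phi_N}u(n).
$$
For fixed $j\in\N$, replacing $u(n)$ by $u(n+j)$ changes this average by at most $2j\|u\|_\infty/|\Phi_N|$, and so does not affect its limit.

\subsection{The shift}
Let $X$ be the compact metrizable space $\{0,1\}^\N$ and let $T$ be the shift, $(Tx)(n)=x(n+1)$. For $n\in\N$ we set
$$
E_n=\{x\in X\colon x(n)=1\}\quad\text{and}\quad h_n=\one_{E_n}.
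$$
The sets $E_n$ are clopen, so $h_n$ belongs to the space $\CC(X)$ of continuous functions, and $h_n\circ T^j=h_{n+j}$. A set $A\subset\N$ is represented by the point $x_0=\one_A$ of $X$, and
\begin{equation}
\label{eq:dictionary}
T^bx_0\in E_c\iff b+c\in A.
\end{equation}

\subsection{The combinatorial step}
The next statement plays the role of~\cite[Theorem~3]{H}, but it treats $B$ and $C$ in the same way. A set $S\subset X\times X$ is \emph{symmetric} if it is invariant under $(x,y)\mapsto(y,x)$.

\begin{theorem}
\label{th:comb}
Let $A\subset\N$ and $x_0=\one_A$. Let $\mu$ be a probability measure on $X$ and $S\subset X\times X$ a symmetric Borel set with $(\mu\times\mu)(S)>0$. Suppose that for every clopen set $U$ and every Borel set $W$ with $(\mu\times\mu)\bigl(S\cap(U\times W)\bigr)>0$, there are infinitely many $n\in\N$ such that
\begin{equation}
\label{eq:hyp}
T^nx_0\in U\quad\text{and}\quad\mu(W\cap E_n)>0.
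\end{equation}
Then $B+C\subset A$ for some infinite sets $B,C\subset\N$.
\end{theorem}

\begin{proof}
Call a pair $(U,V)$ of clopen sets \emph{good} if $(\mu\times\mu)\bigl(S\cap(U\times V)\bigr)>0$. The pair $(X,X)$ is good, and if $(U,V)$ is good then so is $(V,U)$.

We claim that if $(U,V)$ is good, then there are infinitely many $n$ such that $T^nx_0\in U$ and $(U,V\cap E_n)$ is good. Indeed, let
$$
W=\bigl\{y\in V\colon \mu(\{x\in U\colon (x,y)\in S\})>0\bigr\}.
$$
By Fubini's theorem, $W$ is a Borel set, $S\cap(U\times W)$ has the same positive measure as $S\cap(U\times V)$, and the pair $(U,V\cap E_n)$ is good whenever $\mu(W\cap E_n)>0$. The claim thus follows from~\eqref{eq:hyp}.

We now choose $b_1,c_1,b_2,c_2,\dots$ in this order, in such a way that the sets
$$
U_k=\bigcap_{j=1}^kE_{c_j}\quad\text{and}\quad V_k=\bigcap_{i=1}^kE_{b_i}
$$
form a good pair for every $k$, starting from $U_0=V_0=X$. Suppose that $(U_{k-1},V_{k-1})$ is good. The claim gives $b_k\notin\{b_1,\dots,b_{k-1}\}$ such that $T^{b_k}x_0\in U_{k-1}$ and $(U_{k-1},V_k)$ is good. Applied to the good pair $(V_k,U_{k-1})$, it then gives $c_k\notin\{c_1,\dots,c_{k-1}\}$ such that $T^{c_k}x_0\in V_k$ and $(V_k,U_k)$ is good. Hence $(U_k,V_k)$ is good and the induction continues.

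If $j<i$ then $T^{b_i}x_0\in U_{i-1}\subset E_{c_j}$, and if $i\leq j$ then $T^{c_j}x_0\in V_j\subset E_{b_i}$. In both cases $b_i+c_j\in A$ by~\eqref{eq:dictionary}. We take $B=\{b_i\colon i\geq1\}$ and $C=\{c_j\colon j\geq1\}$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

Fix $A\subset\N$ with $\delta=\dd^*(A)>0$ and put $x_0=\one_A$. We have to produce a measure $\mu$ and a set $S$ to which Theorem~\ref{th:comb} applies.

\subsection{Construction of the measure $\mu$}
Take a F\o lner sequence $\bPhi$ with $\E_{n\in\Phi_N}\one_A(n)\to\delta$. By weak* compactness, after passing to a subsequence there is a probability measure $\mu$ on $X$ such that
\begin{equation}
\label{eq:mu}
\int f\,d\mu=\lim_{N\to\infty}\E_{n\in\Phi_N}f(T^nx_0)\quad\text{for every }f\in\CC(X).
\end{equation}
The limit is unchanged when $n$ is replaced by $n+1$, so $\mu$ is invariant under $T$. In particular $\int h_n\,d\mu=\int h_0\,d\mu=\delta$ for every $n$.

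\subsection{Construction of the kernel $K$}
For each $N$, the formula
$$
\int F\,d\nu_N=\E_{n\in\Phi_N}\int F(T^nx_0,y)\,h_n(y)\,d\mu(y),\qquad F\in\CC(X\times X),
$$
defines a positive measure $\nu_N$ of mass $\delta$ on $X\times X$. Along a further subsequence, $\nu_N$ converges weakly* to a measure $\nu$. Let $F\geq0$ be continuous. Bounding $h_n$ by $1$ and applying~\eqref{eq:mu} to the continuous function $x\mapsto\int F(x,y)\,d\mu(y)$, we get $\int F\,d\nu\leq\int F\,d(\mu\times\mu)$. Thus $\nu\leq\mu\times\mu$, and by the Radon--Nikodym theorem $\nu$ has a Borel density
$$
K\colon X\times X\to[0,1]
$$
with respect to $\mu\times\mu$. We associate to it the bounded bilinear form
$$
\Lambda(f,g)=\iint K(x,y)\,f(x)\,g(y)\,d\mu(x)\,d\mu(y),\qquad f,g\in L^2(\mu).
$$
Then
\begin{equation}
\label{eq:Lambda}
\Lambda(f,g)=\lim_{N\to\infty}\E_{n\in\Phi_N}\,f(T^nx_0)\int g\,h_n\,d\mu
\quad\text{for all }f\in\CC(X),\ g\in L^2(\mu).
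\end{equation}
For continuous $g$ this is the definition of $\nu$. The general case follows by density, because $\Lambda(f,g)$ and all the averages on the right are bounded in absolute value by $\|f\|_\infty\|g\|_{L^2(\mu)}$.

\subsection{Comparing $K$ with its transpose}

\begin{lemma}
\label{lem:transpose}
$\displaystyle\iint K(x,y)\,K(y,x)\,d\mu(x)\,d\mu(y)>0$.
\end{lemma}

\begin{proof}
Let $H$ be the closed subspace of $L^2(\mu)$ spanned by the functions $h_n$, $n\in\N$. The form $\Lambda$ has three properties:
\begin{itemize}
\item[(i)] $\Lambda(f,g)=0$ for all $f\in L^2(\mu)$ and $g\in H^\perp$;
\item[(ii)] $\Lambda(f,g)=\Lambda(g,f)$ for all $f,g\in H$;
\item[(iii)] $\Lambda$ is not identically zero on $H\times H$.
\end{itemize}
If $g\in H^\perp$, all the integrals in~\eqref{eq:Lambda} vanish. This gives (i) for continuous $f$, and for every $f$ by density. Next, replacing $n$ by $n+j$ and using the invariance of $\mu$, we have
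\begin{align*}
\Lambda(h_i,h_j)&=\lim_{N\to\infty}\E_{n\in\Phi_N}\,\one_A(n+i)\int h_j\,h_n\,d\mu\\
&=\lim_{N\to\infty}\E_{n\in\Phi_N}\,\one_A(n+i+j)\int h_0\,h_n\,d\mu.
\end{align*}
This depends only on $i+j$, and (ii) follows by bilinearity and continuity. Finally, let $p$ be the orthogonal projection of the constant function $1$ on $H$. By (i) and~\eqref{eq:Lambda} we have $\Lambda(h_0,p)=\Lambda(h_0,1)=\delta^2>0$, which proves (iii).

Let $(e_r)_{r\in I}$ be an orthonormal basis of $H$, and extend it to an orthonormal basis $(e_r)_{r\in J}$ of $L^2(\mu)$. The functions $e_r(x)e_s(y)$ form an orthonormal basis of $L^2(\mu\times\mu)$. In this basis $K(x,y)$ has coefficients $\Lambda(e_r,e_s)$ and $K(y,x)$ has coefficients $\Lambda(e_s,e_r)$. By Parseval's identity,
$$
\iint K(x,y)\,K(y,x)\,d\mu(x)\,d\mu(y)=\sum_{r,s\in J}\Lambda(e_r,e_s)\,\Lambda(e_s,e_r).
$$
By (i), the first factor vanishes unless $s\in I$ and the second vanishes unless $r\in I$. By (ii), the sum is therefore equal to $\sum_{r,s\in I}\Lambda(e_r,e_s)^2$, which is positive by (iii).
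\end{proof}

\subsection{Conclusion}
Let
$$
S=\{(x,y)\in X\times X\colon K(x,y)>0\text{ and }K(y,x)>0\}.
$$
This Borel set is symmetric, and $(\mu\times\mu)(S)>0$ by Lemma~\ref{lem:transpose}. Let $U$ be a clopen set and $W$ a Borel set with $(\mu\times\mu)\bigl(S\cap(U\times W)\bigr)>0$. Since $K\geq0$ everywhere and $K>0$ on $S$, formula~\eqref{eq:Lambda} gives
$$
\lim_{N\to\infty}\E_{n\in\Phi_N}\,\one_U(T^nx_0)\,\mu(W\cap E_n)=\int_{U\times W}K\,d(\mu\times\mu)>0.
$$
As $|\Phi_N|\to\infty$, the product $\one_U(T^nx_0)\,\mu(W\cap E_n)$ is nonzero for infinitely many $n$, and these $n$ satisfy~\eqref{eq:hyp}. Theorem~\ref{th:comb} now provides the sets $B$ and $C$.
\qed

\end{document}
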